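\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remarkk}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}
\newenvironment{rem}{\begin{remarkk}\rm}{\end{remarkk}}
\newenvironment{defi}{\begin{definition}\rm}{\end{definition}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.} }{\hfill$\underline{Q.E.D.}$\par\medskip}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fG}{\mathfrak{G}}
\begin{document}
\title{The deformation types of surfaces of general type with $K^2<\frac83(\chi-4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

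Surfaces of general type with small $K^2$ have been studied since Noether, Castelnuovo and Enriques. For them one hopes for a complete solution of the classification problem, namely a list of the irreducible and of the connected components of the Gieseker moduli space $\fM_{K^2,\chi}$. Horikawa gave this list on the Noether line $K^2=2\chi-6$ and on the line $K^2=2\chi-5$ (\cite{H1}, \cite{H2}; see \cite{CiPa}, \cite{RR} for recent accounts). For $\chi\ge8$ the moduli space is irreducible there, except for one value of $\chi$ out of four, when it has two disjoint components. He went on to study the line $K^2=2p_g-2$ and irregular surfaces (\cite{H4}, \cite{H5}).

Each step away from the Noether line adds a base point to the canonical system, and the strata of the classification multiply. Bauer, Catanese and Pignatelli \cite{BCP} stressed that the main difficulty is to decide how such strata fit together. They connected some of them by deforming canonical rings explicitly, for $p_g=4$ and $K^2=7$, and later for $K^2=6$ \cite{BCP2}. Computations of this kind treat one pair of invariants at a time.

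Our aim is to solve the problem in a whole sector of the $(\chi,K^2)$-plane. We determine all irreducible and connected components of $\fM_{K^2,\chi}$ for $K^2<\frac83(\chi-4)$ and $\chi\ge12$. For each possible irregularity $q$ there is exactly one component, unless $K^2-\chi+q\equiv1\pmod4$, in which case there are exactly two and they are disjoint. As far as we know, the components had not been determined on any region of the plane with nonzero opening angle.

It is known, by work of Horikawa, Beauville, Reid and Xiao (\cite{H5}, \cite{Bea}, \cite{Reid}, \cite{X2}), that these surfaces have a fibration in curves of genus $2$. Such fibrations were analysed by Horikawa \cite{Hp} and Xiao \cite{X1}, and Seiler \cite{Sei} studied their moduli through the deformations of the associated ruled surfaces. We start from the structure theorem of Catanese and Pignatelli \cite{CP}, which presents the fibration by a conic bundle and a section of a vector bundle $W$ of rank $7$ on the base curve. The idea of stratifying these data and discarding the strata of too small dimension was used for single values of the invariants in \cite{CP} and \cite{GOP}.

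The new ingredient is a uniform estimate. On every stratum which carries surfaces, $h^1(W)$ is at most the codimension of the stratum, and there is just one nontrivial case of equality. We prove it by filtering $W$ with monomials, in the spirit of Xiao's proof of the slope inequality \cite{X3}. No classification of the singular fibres is needed.

\medskip
The paper is organized as follows. Section 1 recalls the structure theorem. In section 2 we study sections and bisections of the conic bundle, and section 3 contains the estimate. In section 4 we construct the two families which it allows. They are distinguished by the branch curve $\Delta$ of the double cover of the conic bundle.

In section 5 we pass to the moduli space. Let $\fG_q\subset\fM_{K^2,\chi}$ be the set of minimal surfaces of general type which have irregularity $q$ and admit a genus $2$ fibration.

\begin{theo}\label{A}
Assume $\chi\ge11$ and $K^2\le3\chi-6$. Then $\fG_q$ is open and closed in $\fM_{K^2,\chi}$, and it is nonempty if and only if $K^2\ge2\chi+6(q-1)$. When it is nonempty, the following hold.
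\begin{enumerate}
\item[1)] If $K^2-\chi+q\not\equiv1\pmod4$, then $\fG_q$ is irreducible.
\item[2)] If $K^2-\chi+q\equiv1\pmod4$, then $\fG_q$ is the disjoint union of two irreducible components. The curve $\Delta$ is connected for all surfaces of the first, and has two connected components for all surfaces of the second.
\item[3)] Every component has dimension $11\chi-2K^2+5(q-1)$, and is unirational if $q=0$.
\end{enumerate}
\end{theo}

The final result makes no assumption on fibrations.

\begin{theo}\label{B}
Assume $\chi\ge12$ and $K^2<\frac83(\chi-4)$. Then $\fM_{K^2,\chi}$ is the disjoint union of the sets $\fG_q$ with $0\le 6q\le K^2-2\chi+6$. In particular its connected components are irreducible. For each such $q$, the minimal surfaces with invariants $(K^2,\chi,q)$ form exactly two deformation types if $K^2-\chi+q\equiv1\pmod 4$, and exactly one otherwise.
\end{theo}

Both bounds on $K^2$ are sharp: further components appear on the lines $K^2=3\chi-5$ and $K^2=\frac83(\chi-4)$ (Remark \ref{sharp}).

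We work over $\mathbb C$. Projective bundles parametrize quotients, and products of line bundles are tensor products. Dimensions of parameter spaces are dimensions of stacks, so automorphisms are subtracted.

\section{Genus 2 fibrations and their canonical algebra}

Fix integers $b\ge0$, $k\ge0$ and $d$, and put $s:=d-k$. We make the following

\medskip
{\bf Assumption.} \ $s>5b$ and $d+b\ge12$.

\begin{defi}
A {\em datum} $\zeta=(B,V,\tau,\Lambda)$ consists of a smooth projective curve $B$ of genus $b$, a vector bundle $V$ of rank $2$ and degree $d$ on $B$, an effective divisor $\tau$ of degree $k$, and a line subbundle $\Lambda\subset S^2V|_\tau$ on the scheme $\tau$.
\end{defi}

Locally on $B$, let $t$ be an equation of $\tau$, let $x_0,x_1$ be a basis of $V$, and let $\lambda=\lambda_0x_0^2+\lambda_1x_0x_1+\lambda_2x_1^2$ lift a generator of $\Lambda$.

\medskip
{\bf Notation.} To a datum we attach the following objects.
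\begin{itemize}
\item The bundle $E:=S^2V+\cO_B\cdot\lambda/t\subset S^2V(\tau)$, of rank $3$ and degree $3d+k$. We have $E/S^2V\cong\cO_\tau$, and every locally free extension of $\cO_\tau$ by $S^2V$ arises in this way.
\item The conic bundle $\pi:\cC\to B$, defined in $\PP(E)$ by the quadratic form $Q=(x_0^2)(x_1^2)-(x_0x_1)^2:(\det V)^2\to S^2E$, which vanishes at no point of $B$. Its generic fibre is the Veronese image of the generic fibre of $\PP(V)$.
\item For $p\in\tau$, the {\em vertex} over $p$, which is the point of $\cC$ given by the quotient $E\to\cO_\tau\to\mathbb C_p$.
\item The line bundle $N:=(\det V(\tau))^{-2}$ and the vector bundle
$$W:=\pi_*\cO_\cC(3)\otimes N=\big(S^3E/(\det V)^2\otimes E\big)\otimes N,$$
of rank $7$ and degree $7d-5k$. At the generic point of $B$ its elements are the binary sextics in $x_0,x_1$.
\end{itemize}

A nonzero section $w\in H^0(W)$ cuts a Cartier divisor $\Delta$ on $\cC$, and intersecting in $\PP(E)$ gives $\Delta^2=12d-6k>0$. It also defines a double cover $X$ of $\cC$, with local equations $ty=\lambda$, $z^2=w$ in variables $x_0,x_1,y,z$ of degrees $1,1,2,3$. The pair $(\zeta,w)$ is {\em admissible} if $\Delta$ contains no vertex and $\cC$, $X$ have at most rational double points. This is an open condition. It implies that $\Delta$ is reduced, since $X$ is normal.

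\begin{theo}[{\cite[Theorem 4.13]{CP}}]\label{CP}
Relatively minimal genus $2$ fibrations $f:S\to B$ correspond bijectively, up to isomorphism, to admissible pairs $(\zeta,w)$, with $b,d,k$ arbitrary. Here $V=f_*\omega_{S|B}$, $E=f_*\omega_{S|B}^2$, $X$ is the relative canonical model, and
\begin{equation}\label{inv}
\chi(\cO_S)=d+b-1,\qquad K_S^2=2d+k+8(b-1).
\end{equation}
A flat family of fibrations gives a flat family of pairs.
\end{theo}

In \cite{CP} the section $w$ is taken up to scalars. This makes no difference, since the homothety of $V$ with ratio $a$ multiplies $w$ by $a^2$. By (\ref{inv}), our Assumption says exactly that $K_S^2\le3\chi-6$ and $\chi\ge11$.

Let $\cZ$ be the stack of data and $\cF$ the stack of admissible pairs. For fixed $B$, the bundle $V$ depends on $4(b-1)$ parameters and $\tau$ on $k$. The choices of $\Lambda$ form the quotient of an open set of $H^0(S^2V|_\tau)$ by the free action of $H^0(\cO_\tau^*)$, of dimension $2k$. Hence $\cZ$ is smooth and irreducible. Its fibres over the stack of curves have dimension $4(b-1)+3k$, and
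$$\dim\cZ+\chi(W)=\big(7(b-1)+3k\big)+\big(7d-5k-7(b-1)\big)=7d-2k.$$

\begin{lemma}\label{lower}
Let $\cF'$ be an irreducible component of $\cF$. Let $c$ be the codimension of the closure of its image in $\cZ$, and let $h$ be the value of $h^1(W)$ at its general point. Then
$$7d-2k\le\dim\cF'\le7d-2k+h-c.$$
In particular $c\le h$.
\end{lemma}

\begin{pf}
Locally on a smooth chart of $\cZ$, the cohomology of $W$ is computed, compatibly with base change, by a map of vector bundles $P^0\to P^1$. Thus $\cF$ is open in a subscheme of the total space of $P^0$ defined by ${\rm rk}\,P^1$ equations, which gives the first inequality. The second is $\dim\cF'\le\dim\cZ-c+h^0(W)$.
\end{pf}

\section{Sections and bisections: from algebra to geometry}

We call $\deg G-d-k/3$ the {\em normalized degree} of a line bundle $G$. Consider a flag of subbundles $E_1\subset E_2\subset E$ whose graded pieces $G_1,G_2,G_3$ have normalized degrees $\beta_1,\beta_2,\beta_3$. Then $\beta_1+\beta_2+\beta_3=0$, and
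$$\deg(G_iG_jG_lN)=s+\beta_i+\beta_j+\beta_l .$$
We call this number the {\em weight} of the monomial $y_iy_jy_l$, where $y_1,y_2,y_3$ is a local basis of $E$ adapted to the flag.

\subsection{The filtration defined by a section}

A {\em section} $\sigma$ is a section of $\PP(V)$, that is, an exact sequence
$$0\to M'\to V\to M\to0$$
with $M,M'$ line bundles. Choose $x_1$ to be a local generator of $M'$. Let $\tau_0\le\tau$ be the largest divisor on which $\lambda_0$ vanishes, and $\tau_1\le\tau_0$ the largest divisor on which $\lambda_1$ vanishes as well. Put
$$k_i:=\deg\tau_i,\qquad\epsilon:=\deg M'-\deg M,\qquad e:=\epsilon+k_0 .$$
Let $E_1^\sigma\subset E_2^\sigma\subset E$ be the subbundles of the forms divisible by $x_1^2$, respectively by $x_1$.

\begin{lemma}\label{flag}
The graded pieces of this flag are
$$G_1=M'^2(\tau_1),\qquad G_2=MM'(\tau_0-\tau_1),\qquad G_3=M^2(\tau-\tau_0),$$
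with normalized degrees
$$\gamma_1=\epsilon+k_1-\tfrac k3,\qquad\gamma_2=k_0-k_1-\tfrac k3,\qquad\gamma_3=\tfrac{2k}3-e.$$
The quotient $E\to G_3$ defines a section of $\cC$, also denoted by $\sigma$. It avoids the vertices if and only if $\tau_0=\tau$.
\end{lemma}

\begin{pf}
The coefficients of $x_0^2$ in the elements of $E$ form the fractional ideal $(1,\lambda_0/t)$. This gives $G_3$. An element $a\lambda/t$ is congruent modulo $S^2V$ to a multiple of $x_1^2$ exactly when $t$ divides $a\lambda_0$ and $a\lambda_1$, that is, when $a$ vanishes on $\tau-\tau_1$. As $\lambda_2$ is a unit along $\tau_1$, this gives $G_1$. Then $G_2$ follows from $\det E=(\det V)^3(\tau)$. The section passes through the vertex over $p$ exactly when the image $M^2$ of $S^2V$ fails to generate $G_3$ at $p$.
\end{pf}

Let $W_j\subset W$ be the subbundle of the sextics divisible by $x_1^j$. For $0\le j\le6$, let $L_j:=W_j/W_{j+1}$, a line bundle, and let $n_j:=\deg L_j$.

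\begin{lemma}\label{filt}
a) $L_0\cong G_3^3N$ and $L_1\cong G_2G_3^2N$. Hence
$$n_0=s+3\gamma_3=d+k-3e,\qquad n_1=s+\gamma_3-\gamma_1=d-2e+k_0-k_1,$$
and $L_1\cong M^3M'^{-1}(-\tau-\tau_1)$ if $\tau_0=\tau$.

b) We have $2n_2\ge s+n_1$, \ $3n_2\ge2s+n_0$, and
$$n_3\ge s,\quad n_4\ge s+\gamma_1-\gamma_2,\quad n_5\ge s+\gamma_1-\gamma_3,\quad n_6\ge s+3\gamma_1 .$$

c) $S^3E_2^\sigma\otimes N$ is a subsheaf of $W_3$ of the same rank.
\end{lemma}

\begin{pf}
The exact power of $x_1$ dividing $y_iy_jy_l$ is $9-i-j-l$. So this monomial defines a nonzero map $G_iG_jG_lN\to L_{9-i-j-l}$. The ten monomials generate $W$ locally, and the powers $0$ and $1$ occur only for $y_3^3$ and $y_2y_3^2$. This proves a).

The monomials $y_1y_3^2$ and $y_2^2y_3$ give $n_2\ge s+\gamma_3-\gamma_2$ and $n_2\ge s+\gamma_2-\gamma_1$. Adding these with coefficients $(1,1)$ and $(2,1)$ gives the two bounds on $n_2$. The other bounds come from $y_1y_2y_3$, $y_1^2y_3$, $y_1^2y_2$, $y_1^3$. Finally, the four cubic monomials in $y_1,y_2$ give the powers $3,4,5,6$, which proves c).
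\end{pf}

\begin{cor}\label{adm}
Let $(\zeta,w)$ be admissible and let $\sigma$ be any section.

a) If $n_0<0$, then $\tau_0=\tau$ and $H^0(L_1)\ne0$.

b) $H^1(L_2)=0$.

c) $\deg M>d/6$.
\end{cor}

\begin{pf}
If $n_0<0$, then $w\in H^0(W_1)$, that is, $\sigma\subset\Delta$. So $\sigma$ avoids the vertices. Moreover $w\notin H^0(W_2)$, because $\Delta$ is reduced. This proves a).

Thus $n_0\ge0$ or $n_1\ge0$, and in both cases $n_2\ge s/2>2b-2$. This proves b).

If $n_0\ge0$, then $6\deg M\ge2d-k=d+s$, since $n_0\le6\deg M+k-2d$. Otherwise $0\le n_1=4\deg M-d-k-k_1$. In both cases c) follows.
\end{pf}

\begin{defi}\label{special}
A section is {\em special} if $\tau_0=\tau$, $\tau_1=0$ and $L_1\cong\cO_B$. In this case $M'\cong M^3(-\tau)$, so that
$$d+k=4\deg M,\qquad n_0=-(d+k)/2 .$$
\end{defi}

\subsection{Counting parameters}

In the next two proofs we fix $B$, count the data together with some additional structure, and compare the result with $4(b-1)+3k$. Forgetting the additional structure is a representable morphism, so it cannot increase the dimension.

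\begin{lemma}\label{count1}
The data having a section with given $\epsilon,k_0,k_1$ form a constructible subset of $\cZ$ of codimension at least $e+k_1+b-1$. If $k_0=k$ and we also require $H^0(L_1)\neq0$, the codimension is at least
$$e+k_1+b-1+\max(0,b-n_1).$$
\end{lemma}

\begin{pf}
The line bundles $M,M'$ contribute $2(b-1)$ parameters, the extension contributes $-\chi(M'M^{-1})=b-1-\epsilon$, and the divisors $\tau_1\le\tau_0\le\tau$ contribute $k$. The vanishing of $\lambda_0$ on $\tau_0$ and of $\lambda_1$ on $\tau_1$ imposes $k_0+k_1$ independent linear conditions on $H^0(S^2V|_\tau)$, whether or not $\tau$ is reduced. So $\Lambda$ contributes $2k-k_0-k_1$. The total is $4(b-1)+3k-(e+k_1+b-1)$.

If $k_0=k$, then $M'\cong M^3L_1^{-1}(-\tau-\tau_1)$. The effective classes $L_1$ have codimension at least $b-n_1$ in ${\rm Pic}^{n_1}(B)$, which gives the second statement.
\end{pf}

A line subbundle of $E$ is spanned at the generic point by a binary quadratic form. We call it {\em nondegenerate} if this form has nonzero discriminant. The degenerate line subbundles are exactly the $E_1^\sigma$.

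\begin{lemma}\label{count2}
The data for which $E$ has a nondegenerate line subbundle of normalized degree $\beta$ lie in a countable union of constructible subsets of $\cZ$ of codimension at least $3\beta+2b-2$.
\end{lemma}

\begin{pf}
Let $A$ be such a subbundle, and put $A':=A\cap S^2V$, a line subbundle of $S^2V$. Since $A/A'$ embeds in $\cO_\tau$, we have $A=A'(\tau')$ with $\tau'\le\tau$. Let $t'$ be an equation of $\tau'$ and $\phi$ a local generator of $A'$. The condition $\phi/t'\in E$ says that $\phi$ is a multiple of $\lambda$ modulo $t'$. Hence $\Lambda|_{\tau'}=A'|_{\tau'}$. Put $k':=\deg\tau'$ and $\nu:=d-\deg A'$, so that $\beta=k'-\nu-k/3$.

The subbundle $A'$ defines a reduced curve $C\subset\PP(V)$ which is a finite flat double cover $g:C\to B$. Its ideal sequence gives
$$g_*\cO_C=\cO_B\oplus A'(\det V)^{-1},\qquad g_*\cO_C(1)=V.$$
So $(V,A')$ is recovered from $g$ and the line bundle $\cO_C(1)$. The branch divisor of $g$ has degree $2\nu$ and determines $g$ up to finitely many choices. The line bundle depends on $-\chi(\cO_C)=\nu+2(b-1)$ parameters. Finally, $\tau'\le\tau$ contribute $k$ parameters and $\Lambda$ contributes $2(k-k')$. The total is
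$$3\nu+2(b-1)+3k-2k'=2k+k'-3\beta+2(b-1).$$
Since $k'\le k$, this is at most $4(b-1)+3k-(3\beta+2b-2)$.
\end{pf}

\section{The irreducible components}

Let $\cF_I\subset\cF$ be the open set where $H^1(W)=0$. Let $\cF_{II}\subset\cF$ be the set of pairs having a special section with $H^1(W_2)=0$. By Definition \ref{special}, $\cF_{II}$ is empty unless $4$ divides $d+k$.

\begin{theo}\label{comp}
Each of $\cF_I$, $\cF_{II}$ is irreducible or empty. Every irreducible component of $\cF$ is the closure of one of them, has dimension $7d-2k$, and is unirational if $b=0$.
\end{theo}

Fix a component $\cF'$, with $c\le h$ as in Lemma \ref{lower}, and a very general point $(\zeta,w)$ of it. Lemmas \ref{count1} and \ref{count2} concern countably many constructible sets. If $\zeta$ lies in one of them, then the image of $\cF'$ lies in its closure, so the corresponding lower bound holds for $c$.

For a line bundle $L$ on $B$ we shall use the two elementary bounds
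\begin{gather}
h^1(L)\le\max(0,\,2b-1-\deg L),\label{h1}\\
\deg L\ge0\ \Longrightarrow\ h^1(L)\le b,\ \text{ with equality only if } b=0\text{ or }L\cong\cO_B.\label{h2}
\end{gather}
We also use that $h^1$ of a vector bundle is at most $h^1$ of any subsheaf of the same rank.

\begin{lemma}\label{step1}
Assume $h>0$, and let $\sigma$ be a section with $H^1(W_3)=0$. Then $\sigma$ is special, $H^1(W_2)=0$, and $h=c$.
\end{lemma}

\begin{pf}
By Corollary \ref{adm} b) we have $H^1(W_2)=0$, so $h\le h^1(L_0)+h^1(L_1)$. By Lemma \ref{count1}, $c\ge e+b-1$.

Suppose first that $n_0\ge0$. Then $h^1(L_0)\le b$ and $3e\le d+k=2d-s$. If $H^1(L_1)\ne0$, then (\ref{h1}) and $n_1\ge d-2e$ give $h\le3b-1-d+2e$. Hence
$$h-c\le2b-d+e\le2b-\tfrac13(d+s)<0,$$
a contradiction. If $H^1(L_1)=0$, then $0<h\le b$ and $n_0\le2b-2$. So $3e\ge d-2b+2>3b$ and $c\ge2b>h$, again a contradiction.

Therefore $n_0<0$, and $h^1(L_0)=b-1-n_0$. By Corollary \ref{adm} a), $\tau_0=\tau$ and $L_1$ is effective. Lemma \ref{filt} a) now gives $e=n_1+k_1-n_0$, and the second part of Lemma \ref{count1} becomes
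$$c\ \ge\ h^1(L_0)+2k_1+\max(b,n_1).$$
On the other hand $c\le h\le h^1(L_0)+h^1(L_1)\le h^1(L_0)+b$. So all these inequalities are equalities: $h=c$, $k_1=0$, $n_1\le b$ and $h^1(L_1)=b$. If $b>0$, then $L_1$ is trivial by (\ref{h2}). If $b=0$, it is trivial because $n_1=0$.
\end{pf}

\begin{lemma}\label{step2}
If $h>0$, there is a section with $H^1(W_3)=0$.
\end{lemma}

\begin{pf}
We assume that there is none, and show that $h<c$.

Let $E_2$ be the kernel of a quotient line bundle of $E$ of minimal degree. Let $E_1\subset E_2$ be a line subbundle of maximal degree. Denote by $\beta_1,\beta_2,\beta_3$ the normalized degrees of this flag. By Nagata's theorem \cite{Na}, every rank $2$ bundle $U$ on $B$ has a line subbundle $A$ with $\deg A\ge\deg(U/A)-b$. Applying this to $E_2$ and to $E/E_1$, we obtain
\begin{equation}\label{nag}
\beta_1\ge\beta_2-b,\quad\beta_2\ge\beta_3-b,\qquad\text{hence}\qquad\beta_1\ge-b,\quad2\beta_2\ge-\beta_1-b .
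\end{equation}
The five monomials
\begin{equation}\label{good}
y_1^3,\quad y_1^2y_2,\quad y_1y_2^2,\quad y_1^2y_3,\quad y_1y_2y_3
\end{equation}
have weights $s+3\beta_1$, $s+\beta_1-\beta_3$, $s+\beta_2-\beta_3$, $s+\beta_1-\beta_2$, $s$. All of these are at least $s-3b>2b$, so the corresponding line bundles have no $H^1$.

\smallskip
{\em Case 1: $E_1=E_1^\sigma$ is degenerate.} We use the filtration defined by $\sigma$. We have $\gamma_1=\beta_1\ge-b$. By minimality $\gamma_3\ge\beta_3$, so $\gamma_2\le\beta_2\le\gamma_1+b$. Lemma \ref{filt} b) shows that $L_3,L_4,L_6$ have no $H^1$. Thus $H^1(L_5)\neq0$, and
$$\gamma_3-\gamma_1\ge s-n_5\ge s-2b+2>3b.$$
In particular $\gamma_3>0$, and $n_0,n_1>s$. Since also $H^1(L_2)=0$, we find
$$h\le h^1(L_5)\le2b-1-s+\gamma_3-\gamma_1 .$$
By Lemma \ref{flag}, $\gamma_2\ge-k/3$, so $e=\frac{2k}3-\gamma_3\ge-2\gamma_2-\gamma_3=2\gamma_1+\gamma_3$. Hence $\gamma_3-\gamma_1\le e+3b$, and by Lemma \ref{count1}
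$$h\le e+5b-1-s<e+b-1\le c.$$

\smallskip
In the two remaining cases $E_1$ is nondegenerate, so $c\ge3\beta_1+2b-2$ by Lemma \ref{count2}.

\smallskip
{\em Case 2: the section of $\PP(E)$ defined by $E/E_2$ does not lie on $\cC$.} Then $y_3^2$ occurs in $Q$. So the subbundle $E\cdot S^2E_2\subset S^3E$, spanned by the seven monomials of degree at most $1$ in $y_3$, contains no nonzero multiple of $Q$. After twisting by $N$ it is therefore a subsheaf of $W$ of the same rank. It has a filtration whose graded pieces correspond to the monomials (\ref{good}) and to $y_2^3$, $y_2^2y_3$. The last two have weights $s+3\beta_2$ and $s+\beta_2-\beta_1$. By (\ref{nag}) both are at least $s-\frac32(\beta_1+b)$. Since $h>0$, the bound (\ref{h1}) gives
$$h\le2\big(2b-1-s+\tfrac32(\beta_1+b)\big)=3\beta_1+7b-2-2s<3\beta_1+2b-2\le c.$$

\smallskip
{\em Case 3: that section lies on $\cC$.} Then $E_2=E_2^\sigma$ for a section $\sigma$, and $\gamma_3=\beta_3$. As $E_1\ne E_1^\sigma$, the bundle $E_1$ injects into $E_2^\sigma/E_1^\sigma$. So $\gamma_2\ge\beta_1$, and
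$$n_1=s+2\gamma_3+\gamma_2\ge s+\beta_3-\beta_2 .$$
Let $m:=s+3\beta_2$ be the weight of $y_2^3$. The other three graded pieces of $S^3E_2\otimes N$ appear in (\ref{good}). Since $H^1(W_3)\ne0$, Lemma \ref{filt} c) gives
$$m\le2b-2,\qquad h^1(W_3)\le2b-1-m.$$
By (\ref{nag}), $n_0\le m+3b\le5b-2$, so that $h^1(L_0)\le5b-1-n_0$.

We claim that $n_1\ge0$. If $n_0<0$ this is Corollary \ref{adm} a). If $n_0\ge0$, then $3n_1\ge3s+n_0-m>0$. So $h^1(L_1)\le b$. Using $H^1(L_2)=0$ and $n_0+m=2s-3\beta_1$, we conclude that
$$h\le8b-2-n_0-m=3\beta_1+8b-2-2s<3\beta_1+2b-2\le c.$$
\end{pf}

\begin{pf}[Proof of Theorem \ref{comp}]
The set $\cF_I$ is open in a vector bundle over an open subset of $\cZ$. So, if nonempty, it is irreducible of dimension $7d-2k$.

A datum with a special section is given by $B$, $\tau$, a line bundle $M$ of degree $(d+k)/4$, an extension $V$ of $M$ by $M'=M^3(-\tau)$, and a line subbundle $\Lambda\subset(M'\cdot V)|_\tau$ which differs from $M'^2$ at every point. These choices form a smooth irreducible stack, over which the $W_j$ with $j\le2$ fit into vector bundles. On the open set where $H^1(W_2)=0$, the number $h^0(W)=\chi(W_2)+1$ is constant, so the spaces $H^0(W)$ form a vector bundle. The set $\cF_{II}$ is the image of an open subset of this bundle. Hence it is irreducible or empty.

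If $b=0$, the general $V$ of the first family is the balanced bundle. The remaining choices in both families (an equation of $\tau$, an extension class, a generator of $\Lambda$, and $w$) vary in open subsets of successive vector bundles. This gives unirationality.

Finally, if $h=0$, then $\cF'$ is the closure of $\cF_I$. If $h>0$, Lemmas \ref{step1} and \ref{step2} show that the very general point of $\cF'$ lies in $\cF_{II}$ and that $h=c$. So $\cF'$ is the closure of $\cF_{II}$, and it has dimension $7d-2k$ by Lemma \ref{lower}.
\end{pf}

\section{Two explicit families}

Call a datum {\em simple} if $\tau$ is reduced and $\lambda$ has distinct roots at each point of $\tau$. Locally we may then take $\lambda=x_0x_1$. In the basis $y_1=x_1^2$, $y_2=x_0x_1/t$, $y_3=x_0^2$, the conic bundle has equation
\begin{equation}\label{conic}
y_1y_3=t^2y_2^2 .
\end{equation}
Its only singularities are nodes at the vertices. If $\Delta$ is smooth and avoids them, then $X$ is smooth, so the pair is admissible.

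\begin{prop}\label{ex1}
$\cF_I$ contains a pair with $\Delta$ connected.
\end{prop}

\begin{pf}
Take $V=M\oplus M'$ with $\epsilon\in\{0,1\}$, and $\tau$ reduced. Choosing $\lambda$ among $x_1^2$, $x_0x_1$, $x_0^2$ at each point of $\tau$, we can prescribe any $0\le k_1\le k_0\le k$.

If $k\ge2$, take $k_1=\lceil k/3\rceil-\epsilon$ and $k_0=k-\lceil k/3\rceil-\epsilon$. Then $\gamma_1=\gamma_3\ge0\ge\gamma_2$, and Lemma \ref{filt} gives $n_j\ge s$ for all $j$. If $k\le1$, take $k_0=k_1=0$. Then $n_j\ge s-3$ for all $j$. In both cases $n_j\ge2b$ by the Assumption, so $H^1(W(-p))=0$ for every $p\in B$.

This condition is open on the irreducible stack $\cZ$, so it holds for some simple datum. For this datum $H^1(W)=0$ and $W$ is globally generated, hence $|\Delta|$ has no base points. By Bertini's theorem a general $\Delta$ is smooth and avoids the vertices. It is connected because $\Delta^2>0$.
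\end{pf}

\begin{prop}\label{ex2}
If $d+k=4\mu$ with $\mu\in\mathbb Z$, then $\cF_{II}$ contains a pair for which $\Delta$ has exactly two connected components.
\end{prop}

\begin{pf}
Let $\tau$ be reduced, let $M$ have degree $\mu$, and put $M'=M^3(-\tau)$. Given an extension
$$0\to M'\to V'\to M(\tau)\to0,$$
let $V\subset V'$ be the preimage of $M$. Locally $V'=\langle x_1,x_0/t\rangle$ and $V=\langle x_1,x_0\rangle$. The form $\lambda=x_0x_1$ defines a simple datum with a special section $\sigma$, and $E_2^\sigma=M'\otimes V'$. We choose $V'$ as follows.

If $k\le\mu$, take $V'=M'\oplus M(\tau)$. Then $S^3E_2^\sigma\otimes N$ is a sum of line bundles of degree at least $4\mu\ge s$.

If $k>\mu$, take disjoint effective divisors $D_1,D_2$ of degree $k-\mu$, and choose $M$ with $M^2\cong\cO_B(2\tau-D_1-D_2)$. Embed $M'$ diagonally in $V'=M'(D_1)\oplus M'(D_2)$. The quotient is $M'(D_1+D_2)\cong M(\tau)$. Now $S^3E_2^\sigma\otimes N$ is a sum of line bundles of degree $7\mu-3k=\mu+\frac32s\ge s$.

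In both cases $S^3E_2^\sigma\otimes N$ is globally generated and has no $H^1$. So $|\Delta|$ has no base points outside $\sigma$. Since $n_2\ge s/2$, we also get $H^1(W_2)=0$. Hence a general $w\in H^0(W)=H^0(W_1)$ maps to a nowhere vanishing section of $L_1\cong\cO_B$. Near $\sigma$ we have $y_3=1$ and $y_1=t^2y_2^2$ by (\ref{conic}), so $w$ is $y_2$ times a unit.

Thus $\Delta=\sigma+\Delta'$, where $\Delta'$ is disjoint from $\sigma$ and is a general member of a base point free system. So $\Delta'$ is smooth and avoids the vertices. It is connected, because $\Delta'^2=\Delta^2-n_0>0$.
\end{pf}

\section{The moduli space}

\begin{lemma}\label{surf}
Let $f:S\to B$ correspond to a point of $\cF$. Then $S$ is minimal of general type, $q(S)=b$, and ${\rm Hom}(V,T_B)=0$. Moreover $f$ is the only genus $2$ fibration of $S$.
\end{lemma}

\begin{pf}
By Corollary \ref{adm} c), every quotient line bundle of $V$ has positive degree, and degree at least $3$ if $b=0$. Hence ${\rm Hom}(V,T_B)=0$ and $q(S)=b+h^0(V^\vee)=b$.

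If $b>0$, every rational curve lies in a fibre. If $b=0$, then $f_*\omega_S=V(-2)$ is globally generated, so the fixed part of $|K_S|$ lies in fibres. In both cases a $(-1)$-curve would lie in a fibre, so $S$ is minimal. It is of general type because $\chi\ge11$ and $K_S^2\ge16$.

If $F,F'$ were fibres of two different genus $2$ fibrations, we would have $(F+F')^2\ge2$ and $K_S(F+F')=4$. The index theorem would then give $K_S^2\le8$.
\end{pf}

\begin{rem}
If $b=0$, the base scheme of $|K_X|$ is $\{x_0=x_1=0\}$, which maps isomorphically to $\tau$. So the canonical system has $k=K^2-2\chi+6$ base points, counted with multiplicity.
\end{rem}

Now let $\chi\ge11$ and $K^2\le3\chi-6$. By (\ref{inv}), a genus $2$ fibration on a surface with these invariants satisfies the Assumption, so its base has genus $q$. We therefore put
\begin{equation}\label{dict}
b=q,\qquad d=\chi-q+1,\qquad k=K^2-2\chi-6(q-1).
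\end{equation}
If $k<0$, then $\fG_q$ is empty. If $k\ge0$, Theorem \ref{CP} and Lemma \ref{surf} give a morphism $\cF\to\fM_{K^2,\chi}$ with image $\fG_q$, which is injective on isomorphism classes. It preserves dimensions, because the points of $\cF$ have finite automorphism groups. Indeed ${\rm Aut}(S)$ is finite, and an automorphism of $(\zeta,w)$ acting trivially on $S$ is a homothety of $V$ with ratio $\pm1$.

The next statement follows standard lines; for the persistence of genus $2$ fibrations compare \cite{Sei}.

\begin{prop}\label{clopen}
$\fG_q$ is open and closed in $\fM_{K^2,\chi}$, and the number of connected components of $\Delta$ is locally constant on it.
\end{prop}

\begin{pf}
All the sets involved are constructible, so it suffices to test the statements on holomorphic discs. After a finite base change and simultaneous resolution, a disc in the moduli space comes from a smooth family $\{S_u\}$ of minimal surfaces. The irregularity is constant in this family.

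Assume $S_u\in\fG_q$ for $u\ne0$. By Reider's theorem \cite{Rdr}, if $K^2\ge10$ the bicanonical map is a morphism, and it fails to be birational exactly when there is a genus $2$ fibration. The degree of this morphism cannot drop under specialization, since the image cycle of $S_0$ is the limit of those of the $S_u$. So $S_0\in\fG_q$.

Assume instead that $S_0\in\fG_q$, with fibration $f:S_0\to B$. By Horikawa's theorem \cite[Theorem 8.1]{Hd}, $f$ extends to a family of maps $S_u\to B_u$ provided that $H^i(B,T_B)\to H^i(S_0,f^*T_B)$ is surjective for $i=1$ and injective for $i=2$. The second condition is trivial. The first follows from the Leray spectral sequence, because
$$H^0(T_B\otimes R^1f_*\cO_{S_0})={\rm Hom}(V,T_B)=0 .$$
So $S_u\in\fG_q$ for small $u$.

By Theorem \ref{CP} the curves $\Delta_u$ then form a flat proper family. Since a flat map is open, $\Delta_u$ has at least as many connected components as $\Delta_0$ for small $u$. It has no more, because $h^0(\cO_{\Delta_u})\le h^0(\cO_{\Delta_0})$ and $\Delta_0$ is reduced.
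\end{pf}

\begin{pf}[Proof of Theorem \ref{A}]
By Proposition \ref{ex1}, $\fG_q$ is nonempty exactly when $k\ge0$. By Theorem \ref{comp} it is then the union of the closures of the images of $\cF_I$ and $\cF_{II}$. By Proposition \ref{ex2}, the second is nonempty exactly when $4$ divides $d+k$. Both closures are irreducible, so by Proposition \ref{clopen} the number of connected components of $\Delta$ is constant on each. It is $1$ on the first and $2$ on the second, hence they are disjoint. Finally (\ref{dict}) gives
$$d+k\equiv K^2-\chi+q-1\pmod4,\qquad 7d-2k=11\chi-2K^2+5(q-1).$$
\end{pf}

\begin{pf}[Proof of Theorem \ref{B}]
The hypotheses imply those of Theorem \ref{A}. So we only need a genus $2$ fibration on every minimal surface $S$ with these invariants. If $q>0$, Horikawa \cite{H5} proved that the Albanese map is such a fibration as soon as $K^2<\frac83\chi$. For $q=0$ the statement is also known (\cite{X2}, cf.\ \cite{Reid}). We include the argument to make the numerical range explicit.

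We have $p_g\ge11$ and $K^2<\frac83(p_g-3)<3p_g-7$. By \cite[Th\'eor\`eme 5.5]{Bea}, the last inequality implies that the canonical map has degree $2$ onto a ruled surface, which is rational since $q=0$. Let $Y$ be its minimal resolution and $H$ the pull-back of the hyperplane class. Then $h^0(H)=p_g$ and $2H^2\le K^2$, so $3H^2<4(p_g-3)$.

Let $g$ be the genus of a general curve in $|H|$. By Clifford's theorem $H$ is nonspecial on this curve, so $p_g=H^2-g+2$. Hence $H^2>4g+4$, and
$$(K_Y+H)^2=K_Y^2+4g-4-H^2<K_Y^2-8 .$$
If $Y=\PP^2$, this forces $H=\cO(3)$ and $p_g=10$, which is excluded. So $K_Y^2\le8$ and $K_Y+H$ is not nef. By the cone theorem it is negative on a $(-1)$-curve or on the fibre $\ell$ of a $\PP^1$-bundle structure. A $(-1)$-curve of this kind would be contracted by $H$, against the minimality of the resolution. Thus $Y$ is a Hirzebruch surface, $H\sim\Gamma+m\ell$ with $\Gamma$ a minimal section, and $H^2=p_g-2$.

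Resolve the canonical map by morphisms $\rho:\tilde S\to S$ and $\phi:\tilde S\to Y$. Write $\rho^*K_S\sim\phi^*H+Z$ with $Z\ge0$, and put $r:=Z\cdot\phi^*\ell\geq 0$. Then $\phi_*Z\sim r\Gamma+j\ell$ with $j\ge0$, and $\rho^*K_S\cdot\phi^*\ell=r+2$. Since $K^2\ge\rho^*K_S\cdot\phi^*H$, we get
$$K^2\ge m(r+2),\qquad K^2\ge2H^2+r(H^2-m).$$
Eliminating $m$ gives $2(r+1)K^2\ge(r+2)^2(p_g-2)$. If $r\ge2$, this yields $K^2\ge\frac83(p_g-2)$, which is false. So the moving curve $F=\rho_*\phi^*\ell$ has $K_SF=r+2\le3$. As $K^2\ge18$, the index theorem gives $F^2=0$, and then $K_SF=2$ by parity. Hence $|F|$ is a genus $2$ fibration.
\end{pf}

\begin{rem}\label{sharp}
1) {\em Theorem \ref{A} fails for $K^2=3\chi-5$.} Let $b=0$ and $d=k=2\mu\ge14$, so that $s=0$ and $\chi=2\mu-1$. The proof of Corollary \ref{adm} c) still gives $\deg M\ge d/6>2$. Therefore Lemma \ref{surf}, the persistence of the fibration, and the local constancy of the number of components of $\Delta$ remain valid. The proofs of Propositions \ref{ex1} and \ref{ex2} also apply unchanged, and give regular surfaces where $\Delta$ has one and two connected components.

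Now take $V=\cO(\mu)^{\oplus2}$, $\tau$ reduced and $\lambda=x_0x_1$. In the coordinates (\ref{conic}) put
$$w=y_2\,(a\,y_1^2+a'y_3^2+P\,y_2^2),$$
with $a,a'\in\mathbb C$ and $P\in H^0(\cO(4\mu))$ general. The curve $y_2=0$ consists of two disjoint sections. The second factor moves in a base point free system and does not vanish on them. So the pair is admissible, and $\Delta$ has at least three connected components. Hence there are at least three deformation types of regular surfaces with a genus $2$ fibration and these invariants.

2) {\em Theorem \ref{B} fails for $K^2=\frac83(\chi-4)$.} A double cover of $\PP^1\times\PP^1$ branched on a smooth curve of bidegree $(8,2n)$, with $n\ge5$, has $\chi=3n-2$ and $K^2=8(n-2)$. Its bicanonical map is birational, so it belongs to no $\fG_q$. The double planes branched in degree $12$, which have $\chi=11$ and $K^2=18$, show in the same way that the hypothesis $\chi\ge12$ is needed.
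\end{rem}

\begin{thebibliography}{BCP2}

\bibitem[BCP]{BCP} I. Bauer, F. Catanese, R. Pignatelli, {\em Canonical rings of surfaces whose canonical system has base points}, arXiv:math/0111029.

\bibitem[BCP2]{BCP2} I. Bauer, F. Catanese, R. Pignatelli, {\em The moduli space of surfaces with $K^2=6$ and $p_g=4$}, Math. Ann. 336 (2006), 421--438.

\bibitem[Bea]{Bea} A. Beauville, {\em L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. 55 (1979), 121--140.

\bibitem[CP]{CP} F. Catanese, R. Pignatelli, {\em Fibrations of low genus, I}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 1011--1049.

\bibitem[CiPa]{CiPa} C. Ciliberto, R. Pardini, {\em On some boundary divisors in the moduli spaces of stable Horikawa surfaces with $K^2=2p_g-3$}, arXiv:2502.16322.

\bibitem[GOP]{GOP} T. Gentile, P. Oliverio, F. Polizzi, {\em On surfaces with $p_g=2$, $q=1$ and $K^2=5$}, Rend. Circ. Mat. Palermo 61 (2012), 19--46.

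\bibitem[H1]{H1} E. Horikawa, {\em Algebraic surfaces of general type with small $c_1^2$, I}, Ann. of Math. 104 (1976), 357--387.

\bibitem[H2]{H2} E. Horikawa, {\em Algebraic surfaces of general type with small $c_1^2$, II}, Invent. Math. 37 (1976), 121--155.

\bibitem[H4]{H4} E. Horikawa, {\em Algebraic surfaces of general type with small $c_1^2$, IV}, Invent. Math. 50 (1979), 103--128.

\bibitem[H5]{H5} E. Horikawa, {\em Algebraic surfaces of general type with small $c_1^2$, V}, J. Fac. Sci. Univ. Tokyo 28 (1981), 745--755.

\bibitem[Hd]{Hd} E. Horikawa, {\em On deformations of holomorphic maps, III}, Math. Ann. 222 (1976), 275--282.

\bibitem[Hp]{Hp} E. Horikawa, {\em On algebraic surfaces with pencils of curves of genus 2}, in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977, 79--90.

\bibitem[Na]{Na} M. Nagata, {\em On self-intersection number of a section on a ruled surface}, Nagoya Math. J. 37 (1970), 191--196.

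\bibitem[RR]{RR} J. Rana, S. Rollenske, {\em Standard stable Horikawa surfaces}, arXiv:2211.12059.

\bibitem[Rei]{Reid} M. Reid, {\em Surfaces of small degree}, Math. Ann. 275 (1986), 71--80.

\bibitem[Rdr]{Rdr} I. Reider, {\em Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988), 309--316.

\bibitem[Sei]{Sei} W. K. Seiler, {\em Moduli of surfaces of general type with a fibration by genus two curves}, Math. Ann. 301 (1995), 771--812.

\bibitem[X1]{X1} G. Xiao, {\em Surfaces fibr\'ees en courbes de genre deux}, Lecture Notes in Math. 1137, Springer, 1985.

\bibitem[X2]{X2} G. Xiao, {\em Hyperelliptic surfaces of general type with $K^2<4\chi$}, Manuscripta Math. 57 (1987), 125--148.

\bibitem[X3]{X3} G. Xiao, {\em Fibered algebraic surfaces with low slope}, Math. Ann. 276 (1987), 449--466.

\end{thebibliography}
\end{document}
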